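\documentclass{llncs}
\usepackage{amsmath}

\begin{document}
\pagestyle{headings}
\mainmatter

\title{Incremental Topological Ordering and Strong Components via a Pivot Block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Haeupler, Sen, and Tarjan: as $m$ arcs are
added on-line to a directed graph, one can detect cycles and maintain the strong
components in topological order, deterministically, in $O(m^{1/2})$ amortized time
per arc. The idea is to cut the order into blocks according to degree and to reorder
around a whole block, which is sorted from scratch. This removes the balanced search
and median-finding of the original proof, and also the vertex levels of the simpler
proof by Bender, Fineman, Gilbert, and Tarjan. One argument covers acyclic and cyclic
graphs alike. The algorithm uses only linked lists and counters, and the proof
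assumes only that the strong components of a fixed graph can be found and ordered in
linear time.
\end{abstract}

\section{Introduction} \label{sec:intro}

We study a directed graph that starts with $n$ vertices and no arcs and receives $m$
arcs one at a time, where $m$ is not known in advance. Loops and parallel arcs are
allowed. A {\em strong component}, or just {\em component}, is a maximal set of
mutually reachable vertices. A list of the components is in {\em topological order}
if every arc joining two different components points from left to right. The task is
to maintain such a list so that an {\em order query} takes $O(1)$ time: are two given
vertices in the same component, and if not, which comes first? This task includes two
others. While the graph is acyclic, the list is a topological order of the vertices;
and a new arc lies on a cycle exactly when its ends share a component after it is
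added.

Marchetti-Spaccamela et al.~\cite{MNR} solved the acyclic problem in $O(n)$ amortized
time per arc. Katriel and Bodlaender~\cite{KB} obtained $O(m^{1/2}\log n)$ from the
bidirectional search of Alpern et al.~\cite{Alpern}. Haeupler, Sen, and
Tarjan~\cite{HST} (see also~\cite{HKMST}) removed the logarithm and extended the
bound to strong components. They run two searches in step, steer them by repeated
median-finding, and keep the order in a dynamic ordered list. Later work gave
expected bounds of $\tilde O(n^{1/2})$~\cite{BC} and $\tilde O(m^{1/3})$~\cite{BK}
per arc for the acyclic problem, and $m^{o(1)}$ per arc for cycle detection and
strong components~\cite{CKLMP}, by considerably longer arguments.

The simplest earlier proof of the $O(m^{1/2})$ bound that we know is due to Bender,
Fineman, Gilbert, and Tarjan~\cite{BFGT}. They give each vertex a level, an index,
and a list of the arcs entering it from its own level. A backward search with a
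budget decides whether to raise a level, and a forward search propagates the change.
Their proof shows that the searches catch every cycle, checks the new order by cases,
and bounds the number of levels by showing that each level retains many arcs. Strong
components require an extended algorithm, with a disjoint-set structure and the
removal of loops, and a further proof. The budget depends on $m$; Gu\'eneau et
al.~\cite{GJCP} gave a variant for cycle detection in which it does not.

We prove the theorem of Haeupler et al., strong components included, with a single
three-step algorithm. It has no levels, and its searches neither test for cycles nor
produce an order. They merely collect a set of components for a static algorithm to
sort. Correctness then follows from one observation, and the amortization from
another: each vertex collected by the forward search becomes reachable from new
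vertices of large total degree. No arc is ever discarded, and no disjoint-set
structure is needed. The price is that we keep the list cut into blocks, by a greedy
rule.

Several ingredients are borrowed. Reordering around a threshold vertex, applying a
static algorithm to the searched subgraph, and numbering a list in blocks all appear
in~\cite{HST}. Charging searches to new reachability relations is the method
of~\cite{KB,HST}. Following a budgeted backward search by an unbudgeted forward one
comes from~\cite{BFGT}, a growing budget from~\cite{GJCP}, and the use of buckets in
place of a heap from Dial~\cite{Dial}. What we add is to form the blocks by degree
and to use an entire block as the threshold. The searches then need not locate a
threshold exactly, and a single step handles vertices of high degree, cycles, and
large components.

Section~\ref{sec:pivot} shows how to restore the order around any suitable interval.
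Section~\ref{sec:blocks} chooses the interval and bounds the amount of searching.
Section~\ref{sec:impl} supplies the data structures and completes the proof.
Section~\ref{sec:other} contains remarks that the proof does not need.

\section{Reordering via a Pivot} \label{sec:pivot}

We use one known result, which we call the {\em static algorithm}: the components of
a directed multigraph with $p$ vertices and $q$ arcs can be listed in topological
order in $O(p+q)$ time~\cite{Tarjan}.

Let $c(x)$ be the component containing vertex $x$. We leave isolated vertices off the
list of components; order queries treat them as coming last, in a fixed order. When
an arc $(v,w)$ arrives, we append to the list each of its ends that was isolated, and
we add the arc to the graph. Until the list is repaired, the words {\em component},
{\em left}, and {\em right} refer to the list as it now stands. Only $(v,w)$ can
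point to the left. An {\em ancestor} is a component from which $v$ is reachable by
old arcs, and a {\em descendant} is a component reachable from $w$ by old arcs. In
particular $c(v)$ is an ancestor and $c(w)$ is a descendant.

A {\em pivot} is a non-empty interval $M$ of the list such that $c(v)$ is not left of
$M$ and $c(w)$ is not right of $M$. Given a pivot, let
\[
X=\{\text{descendants left of } M\},\qquad
Y=\{\text{ancestors right of } M\},
\]
and let $S=X\cup M\cup Y$. Then $S$ contains $c(v)$ and $c(w)$. Let $H$ be the
multigraph with vertex set $S$ that has an arc $(c(x),c(y))$ for each arc $(x,y)$,
old or new, joining two different members of $S$. To {\em reorder}, run the static
algorithm on $H$, merge the members of each strong component of $H$, delete $X$ and
$Y$ from the list, and put the resulting sorted sequence in place of $M$.

\begin{theorem} \label{thm:correct}
Reordering around any pivot yields the components of the new graph in topological
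order.
\end{theorem}

\begin{proof}
Let $L$ and $R$ consist of the components outside $S$ that are left and right of $M$,
respectively. The new list is $L$, then $S$ merged and sorted, then $R$. An arc with
an end outside $S$ is old, so it did not point left before the reordering.

No arc goes from $R$ to $S$. Its head would be right of $M$ and hence in $Y$, so its
tail would be an ancestor right of $M$, and hence also in $Y$. Symmetrically, no arc
goes from $S$ to $L$. The order within $L\cup R$ is unchanged. Thus if we regard $S$
as a single position in the new list, every arc between different positions points
right. It follows that each cycle stays within one position. Within $S$, the static
algorithm finds the components and orders them correctly. \qed
\end{proof}

\section{Pivot Selection via Blocks} \label{sec:blocks}

The {\em weight} $d(\cdot)$ of a set of vertices, or of a set of components, is the
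sum of the current in-degrees and out-degrees of all the vertices in it. Arcs inside
a component count like any others.

We divide the additions into {\em phases} $\Delta=1,2,3,\ldots$, where phase $\Delta$
consists of $\Delta$ additions (or fewer, if it is the last). During phase $\Delta$
the whole graph has weight at most $\Delta(\Delta+1)\le 2\Delta^2$.

We keep the list partitioned into intervals called {\em blocks}. To {\em cut} a
sequence of components into blocks, go through it from left to right, closing the
current block as soon as its weight is at least $\Delta$ or the sequence ends. Each
phase begins by discarding the old blocks and cutting the entire list. A vertex
appended to the list forms a block by itself.

If the block of $v$ is left of the block of $w$, the new arc $(v,w)$ points right and
no repair is needed. Otherwise we do the following.

\medskip
\noindent{\bf Step 1 (search backward).} Mark $c(v)$ and let $M$ be its block. While
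$M$ is not the block of $w$, apply the appropriate case:
\begin{itemize}
\item $M$ has no marked, unscanned component: let $M$ be the next block to the left.
\item $M$ has a marked, unscanned component $u$: if $u$ and the components scanned so
far have total weight at least $\Delta$, end Step~1. Otherwise {\em scan} $u$, by
marking $c(x)$ for every arc $(x,y)$ with $y\in u$.
\end{itemize}

\noindent{\bf Step 2 (search forward).} Search from $c(w)$, following arcs only out
of components that are left of $M$.

\medskip
\noindent{\bf Step 3 (reorder).} Reorder around $M$, cutting the sorted sequence into
new blocks, which replace the block $M$.
\medskip

The block $M$ chosen in Step~1 lies between the blocks of $w$ and $v$, inclusive, so
it is a pivot. The next lemma shows that the searches supply the sets needed in
Step~3. For an addition that needs no repair we let $X$ be empty.

\begin{lemma} \label{lem:search}
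The components right of $M$ that Step~1 scans form $Y$, and the components left of
$M$ that Step~2 reaches form $X$. Furthermore $d(Y)<\Delta$, and if $X$ is non-empty
then the ancestors in or right of $M$ have total weight at least $\Delta$.
\end{lemma}

\begin{proof}
Neither search follows $(v,w)$, since $c(w)$ is not scanned and $c(v)$ is not left of
$M$. Thus Step~1 marks only ancestors, and Step~2 reaches only descendants. A scan
marks nothing right of the current block, so at the end every marked component right
of $M$ has been scanned. An old path from a member of $Y$ to $v$ stays right of $M$.
By induction backward along the path, all its components are marked and scanned.
Likewise an old path from $w$ to a member of $X$ stays left of $M$, so Step~2 follows
it.

The scanned components always have total weight less than $\Delta$, so
$d(Y)<\Delta$. If $X$ is non-empty then $M$ is not the block of $w$, so the weight
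test ended Step~1. The components counted by that test are ancestors in or right of
$M$. \qed
\end{proof}

\begin{lemma} \label{lem:count}
The sum of $d(X)$ over all $m$ additions is at most $8m^{3/2}$.
\end{lemma}

\begin{proof}
Fix a vertex $x$, and let $a$ be the weight of the set of vertices from which $x$ is
reachable. This quantity never decreases and never exceeds $2m$. Consider an addition
in phase $\Delta$ with $c(x)\in X$, and let it change $a$ to $a'$. Since $c(x)$ is
left of $M$, no ancestor in or right of $M$ could reach $x$ before the addition. All
of them can afterward, through $(v,w)$. By Lemma~\ref{lem:search}, $a'-a\ge\Delta$.
Since $a<a'\le 2\Delta^2$,
\[
\sqrt{a'}-\sqrt{a}\;=\;\frac{a'-a}{\sqrt{a'}+\sqrt{a}}\;\ge\;\frac{1}{\sqrt 8}.
\]
Hence $c(x)\in X$ for at most $\sqrt{8}\sqrt{2m}=4m^{1/2}$ additions. Each time, $x$
contributes at most its final degree to $d(X)$, and the final degrees sum to $2m$.
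\qed
\end{proof}

\section{Implementation} \label{sec:impl}

A vertex stores its incoming arcs, its outgoing arcs, and a pointer to its component.
A component stores its vertices, its weight, and a pointer to its block. A block
stores a doubly linked list of its components and, during Step~1, a stack of those
that are marked and unscanned. The blocks themselves form a doubly linked list. The
total space is $O(n+m)$.

When we create a block we number its components from left to right; later deletions
just leave gaps. Whenever a step changes the list of blocks, we finish that step by
dropping any empty blocks and numbering the rest from left to right. Comparing block
numbers, and then numbers within a block, answers an order query in $O(1)$ time.

\begin{lemma} \label{lem:time}
An addition in phase $\Delta$ creates at most $8+d(X)/\Delta$ blocks. It takes
$O(\Delta+d(X)+b)$ time, where $b$ is the largest number of blocks during the phase.
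\end{lemma}

\begin{proof}
Appending isolated ends and recording the arc creates at most two blocks and takes
$O(b)$ time. Every listed vertex now has positive degree, so we can examine all the
vertices of a component, and all their arcs, in time proportional to its weight.
Hence Step~1 takes $O(\Delta+b)$ time and Step~2 takes $O(1+d(X))$ time, including
the time to clear marks and stacks.

For Step~3, let $z$ be the last component of $M$. The other components of $M$ had
total weight less than $\Delta$ when the block was created, and the additions of this
phase have contributed at most $2\Delta$ more. Since $d(Y)<\Delta$,
\[
d(S-\{z\})<d(X)+4\Delta .
\]
Component $z$ may be heavy, but we need not look inside it. Every arc of $H$ has an
end in $S-\{z\}$, so we build $H$ by flagging the members of $S$ and examining the
arcs of those other than $z$. We merge a group of components by moving their vertices
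into one member of the group and adding the weights, and we choose $z$ as that member
if it is in the group. Cutting takes $O(1)$ time per component. Thus Step~3,
including the static algorithm and the renumbering, takes $O(\Delta+d(X)+b)$ time.
Each block it creates, except possibly the last one and the one containing the
vertices of $z$, gets weight at least $\Delta$ from $S-\{z\}$. It therefore creates
at most $6+d(X)/\Delta$ blocks. \qed
\end{proof}

\begin{theorem} \label{thm:main}
After $O(n)$ initialization time, the algorithm maintains the strong components and a
topological order of them, on-line and deterministically, in $O(m^{1/2})$ amortized
time per arc addition. An order query takes $O(1)$ time in the worst case.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:correct} and Lemma~\ref{lem:search} give correctness. Let $F_\Delta$
be the sum of $d(X)$ over phase $\Delta$. When the phase begins the list has weight
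$\Delta(\Delta-1)$, so cutting it takes $O(\Delta^2)$ time and produces at most
$\Delta$ blocks. By Lemma~\ref{lem:time}, $b\le 9\Delta+F_\Delta/\Delta$, and the
phase takes $O(\Delta^2+F_\Delta+\Delta b)=O(\Delta^2+F_\Delta)$ time. There are
$O(m^{1/2})$ phases, and $\sum_\Delta F_\Delta\le 8m^{3/2}$ by
Lemma~\ref{lem:count}. The total time is $O(m^{3/2})$. \qed
\end{proof}

For the acyclic problem, stop after the first addition $(v,w)$ that leaves
$c(v)=c(w)$. If the cycle itself is wanted, one search from $w$ to $v$ finds it in
$O(m)$ time.

\section{Locality and Other Issues} \label{sec:other}

An algorithm is {\em local} if it reorders only vertices between $w$ and $v$,
inclusive. For $m=\Omega(n)$, Haeupler et al.~\cite{HST} showed that local algorithms
need $\Omega(nm^{1/2})$ total time in the worst case, so their algorithm is optimal
in this class on sparse graphs. The algorithm of Bender et al.\ is not local. Ours
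becomes local with a small change. Do no repair unless $c(v)$ is right of $c(w)$, and
in that case first split the blocks just before $c(w)$ and just after $c(v)$. Then
all of $S$ lies between these two components. The splits take $O(\Delta+b)$ time, add
at most two blocks, and preserve the property used in Lemma~\ref{lem:time}, that a
block without its last component weighs less than $3\Delta$. To start from a
prescribed order of all $n$ vertices, first add a dummy loop at each vertex, in that
order. For $m=\Omega(n)$ the time bound is unchanged, so this variant also meets the
lower bound on sparse graphs.

A new vertex can be added in $O(1)$ time, since it is isolated. Bender et al.\ also
obtain a bound of $O(n^{2/3})$ per arc for graphs without parallel arcs, which is
better than $O(m^{1/2})$ on dense graphs. That bound is not part of the theorem
of~\cite{HST}, and we do not claim it for our algorithm.

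\begin{thebibliography}{99}

\bibitem{Alpern}
B.~Alpern, R.~Hoover, B.~K. Rosen, P.~F. Sweeney, and F.~K. Zadeck.
Incremental evaluation of computational circuits. In {\em SODA}, 1990.

\bibitem{BFGT}
M.~A. Bender, J.~T. Fineman, S.~Gilbert, and R.~E. Tarjan.
A new approach to incremental cycle detection and related problems.
{\em ACM Trans. Algorithms}, 12(2):14:1--14:22, 2016. arXiv:1112.0784.

\bibitem{BC}
A.~Bernstein and S.~Chechik.
Incremental topological sort and cycle detection in $\tilde O(m\sqrt n)$ expected
total time. In {\em SODA}, 2018.

\bibitem{BK}
S.~Bhattacharya and J.~Kulkarni.
An improved algorithm for incremental cycle detection and topological ordering in
sparse graphs. In {\em SODA}, 2020. arXiv:1810.03491.

\bibitem{CKLMP}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: cycle detection, SCCs,
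$s$-$t$ shortest path, and minimum-cost flow. In {\em STOC}, 2024. arXiv:2311.18295.

\bibitem{Dial}
R.~B. Dial. Algorithm 360: Shortest-path forest with topological ordering.
{\em Commun. ACM}, 12(11):632--633, 1969.

\bibitem{GJCP}
A.~Gu\'eneau, J.-H. Jourdan, A.~Chargu\'eraud, and F.~Pottier.
Formal proof and analysis of an incremental cycle detection algorithm.
In {\em ITP}, LIPIcs 141, pages 18:1--18:20, 2019.

\bibitem{HKMST}
B.~Haeupler, T.~Kavitha, R.~Mathew, S.~Sen, and R.~E. Tarjan.
Incremental cycle detection, topological ordering, and strong component maintenance.
{\em ACM Trans. Algorithms}, 8(1), 2012. arXiv:1105.2397.

\bibitem{HST}
B.~Haeupler, S.~Sen, and R.~E. Tarjan.
Incremental topological ordering and strong component maintenance.
arXiv:0803.0792, 2008.

\bibitem{KB}
I.~Katriel and H.~L. Bodlaender. Online topological ordering.
{\em ACM Trans. Algorithms}, 2(3):364--379, 2006.

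\bibitem{MNR}
A.~Marchetti-Spaccamela, U.~Nanni, and H.~Rohnert.
Maintaining a topological order under edge insertions.
{\em Inform. Process. Lett.}, 59(1):53--58, 1996.

\bibitem{Tarjan}
R.~E. Tarjan. Depth-first search and linear graph algorithms.
{\em SIAM J. Comput.}, 1(2):146--160, 1972.

\end{thebibliography}

\end{document}
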